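\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Representations of nilpotent Hilbert--Lie groups]
{Unitary representations of step three nilpotent Hilbert--Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which central characters occur in the continuous unitary
representations of a simply connected step three nilpotent Lie group modeled
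on a Hilbert space. The answer is an explicit growth condition on the double
bracket, and every character that occurs is realized on an abstract Wiener
space. We then identify the common kernel of all unitary representations when
the double brackets span a finite-dimensional space. In particular, we find a
simply connected nilpotent Hilbert--Lie group with no faithful unitary
representation, in the smallest step for which this is possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Kirillov's theorem \cite{Kirillov}, every coadjoint orbit of a
finite-dimensional simply connected nilpotent Lie group gives rise to a unitary
representation. Extending the orbit method to infinite-dimensional nilpotent
groups is a continuing program; see for example
\cite{BB2,BZ,Kosyak,KosyakBook}. Two existence problems come before any
classification. Which orbits have a central character that occurs in a
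continuous unitary representation? Are there enough representations to separate
the points of the group? For groups of step two modeled on a Hilbert space, the
Fock construction shows that there is no obstruction. In this paper we solve
the first problem in step three, where an obstruction appears, and we show that
the second then has a negative answer.

\subsection{Main results}
Let $\g$ be a real separable Hilbert space with a continuous Lie bracket which
is nilpotent of step at most three. The inner product is not assumed to be
invariant. Let $G$ denote $\g$ with the group operation
\begin{equation}\label{e.mult}
x\cdot y=x+y+\tfrac12[x,y]+\tfrac1{12}\big([x,[x,y]]+[y,[y,x]]\big).
\end{equation}
Write $\mathfrak z$ for the center and $\g_3\subset\mathfrak z$ for the closed
span of the double brackets. A \emph{representation} will always mean a
strongly continuous unitary representation on a nonzero Hilbert space.

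For $\lambda\in\g^*$, set
\[ T_\lambda(x,y,z):=\lambda([[x,y],z]). \]
This form depends only on $\lambda|_{\g_3}$, and so is constant along coadjoint
orbits. For any bounded trilinear form $T$ on a real Hilbert space, define
\begin{equation}\label{e.kappa}
\kappa(T):=\sup\ \frac1n\sum_{i,j=1}^n\|T(e_i,e_j,\cdot)\|^2\in[0,\infty],
\end{equation}
where the supremum is over all $n$ and all orthonormal systems
$e_1,\ldots,e_n$. Boundedness of $T$ only shows that the sum is $O(n^2)$.

\begin{thm}\label{t.main}
For $\lambda\in\g^*$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a representation $\pi$ of $G$ with
$\pi(y)=e^{i\lambda(y)}I$ for all $y\in\mathfrak z$.
\item[(ii)] There is a representation $\pi$ of $G$ with
$\pi(y)=e^{i\lambda(y)}I$ for all $y\in\g_3$.
\item[(iii)] $\kappa(T_\lambda)<\infty$.
\item[(iv)] There is a trilinear form $S(x;y,z)$ on $\g$, symmetric in $y$ and
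$z$, such that
\[ T_\lambda(x,y,z)=S(x;y,z)-S(y;x,z)\quad\text{and}\quad
\sup_{|x|\le1}\|S(x;\cdot,\cdot)\|_{HS}<\infty. \]
\end{enumerate}
\end{thm}

Since $\kappa^{1/2}$ is homogeneous and subadditive,
$\Lambda:=\{\lambda\in\g^*:\kappa(T_\lambda)<\infty\}$ is a linear subspace. It
contains every functional vanishing on $\g_3$, so its annihilator
$\Lambda^\perp$ lies in $\g_3$.

\begin{thm}\label{t.kernel}
The common kernel of the representations of $G$ that are scalar on $\g_3$ is
$\Lambda^\perp$. In particular, every irreducible representation is trivial on
$\Lambda^\perp$. If $\dim\g_3<\infty$, then $\Lambda^\perp$ is the common
kernel of all representations of $G$, and $G$ has a faithful representation if
and only if $\Lambda=\g^*$.
\end{thm}

\begin{cor}\label{c.ex}
\begin{enumerate}
\item[(a)] There is a group $G$ as above, with $\dim\g_3=1$, all of whose
representations are trivial on $\g_3$.
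\item[(b)] There is a group $G$ as above which has a faithful representation,
but whose irreducible representations do not separate points.
\item[(c)] Let $2<p<\infty$ and $k\ge4$, and let $N_k(p)$ be the Banach--Lie
group of upper unitriangular $k\times k$ block matrices whose entries above
the diagonal lie in the Schatten class $S_p(\ell^2)$ of real $\ell^2$. Then
every representation of $N_k(p)$ is trivial on the blocks $(i,j)$ with
$j-i\ge3$, and so factors through a group of step two.
\end{enumerate}
\end{cor}

Thus the Gelfand--Raikov theorem fails for simply connected nilpotent
Hilbert--Lie groups. In step two we have $\Lambda=\g^*$, so the step in (a) is
minimal. Part (b) shows that the hypothesis $\dim\g_3<\infty$ cannot be removed
from Theorem \ref{t.kernel}. The range of $p$ in (c) is sharp, because the
invertible Hilbert--Schmidt perturbations of the identity are faithfully
represented on a Gaussian $L^2$ space \cite{Shale}.

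\subsection{Discussion}
The classical model for Theorem \ref{t.main} is Shale's theorem \cite{Shale},
which decides by a Hilbert--Schmidt condition whether a symplectic map is
implemented in the Fock representation. That theorem concerns one fixed
representation, while here all representations are allowed. The difference is
real: Example \ref{ex.Q} contains a group satisfying (iii) in which the
relevant operators are not even compact. To our knowledge, no necessary and
sufficient condition was previously known beyond step two.

On the positive side, Kosyak \cite{Kosyak,KosyakBook} developed induction by
means of quasi-invariant measures on completions and applied it to groups of
infinite triangular matrices. A general cocycle formulation, with applications
to Heisenberg groups, is given in \cite{BB2}. Our proof that (iv) implies (i)
is an instance of this method. The new point in that direction is the choice of
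$S$, since the form supplied by exponential coordinates need not be
Hilbert--Schmidt. We also mention that every simply connected nilpotent
Banach--Lie group has a faithful unipotent representation on a Banach space
\cite{BB1}.

The closest negative results that we know are of two kinds. Banaszczyk
\cite{Banaszczyk} constructed abelian Banach--Lie groups without nontrivial
unitary representations, but these are not simply connected. Megrelishvili
\cite{Megrelishvili}, answering a question of Shtern, showed that unitary
representations do not separate the points of the Heisenberg group built on
$L^4$ and its dual. There the obstruction comes from the geometry of the Banach
space, and it disappears for Hilbert spaces.

The main work below is to show that (ii) implies (iii). One may think of
$T_\lambda$ as the gradient of a linear magnetic field and of $S$ as a vector
potential. A vector that is almost fixed by a ball of $G$ must be spread out in
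position, and therefore sees a large field. An uncertainty inequality bounds
the same field by the energy of the vector. Inequalities of this kind are well
known in a fixed dimension \cite{HM}, but we need constants that do not depend
on the dimension. We obtain them by tensoring with the Gaussian representation
of the opposite central character. Vectors of bounded energy are produced by
Nelson's heat kernel smoothing \cite{Nelson}. To control this smoothing
uniformly over finite-dimensional subgroups, we expand the group Brownian
motion in iterated It\^o integrals, as in \cite{DG,Melcher}.

We do not obtain a criterion in step four or higher, although the obstruction
applies there through subgroups and quotients, as in Corollary
\ref{c.ex}(c). Also, we prove that the representation in (i) can be taken
irreducible only under the nondegeneracy assumption of Proposition
\ref{p.rep}.

\section{Trilinear forms and Gaussian averages}

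Throughout this section $H$ is a real separable Hilbert space.

\begin{defn}
A \emph{Lie form} on $H$ is a bounded trilinear form $T$ such that
\[ T(x,y,z)=-T(y,x,z),\qquad T(x,y,z)+T(y,z,x)+T(z,x,y)=0. \]
A \emph{potential} for $T$ is a bounded trilinear form $S(x;y,z)$, symmetric in
$y$ and $z$, such that $T(x,y,z)=S(x;y,z)-S(y;x,z)$. We write
$\|S\|_*:=\sup_{|x|\le1}\|S(x;\cdot,\cdot)\|_{HS}$.
\end{defn}

The sum in \eqref{e.kappa} depends only on the span of the $e_i$. Also,
\begin{equation}\label{e.fd}
\kappa(T)=\sup\{\kappa(T|_{H_0}):H_0\subset H,\ \dim H_0<\infty\},
\end{equation}
as one sees by letting $H_0$ contain the $e_i$ and the vectors representing the
functionals $T(e_i,e_j,\cdot)$. The next proposition is a tensor analogue of
the familiar fact that a graph can be oriented with small out-degrees exactly
when it has no dense subgraph.

\begin{prop}\label{p.pot}
Let $T$ be a Lie form. Every potential $S$ satisfies
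$\kappa(T)\le4\|S\|_*^2$. If $\kappa(T)<\infty$, then there is a potential with
$\|S\|_*^2\le\kappa(T)$.
\end{prop}

\begin{proof}
The first claim follows from
\[ \sum_{i,j=1}^n\|T(e_i,e_j,\cdot)\|^2
\le4\sum_{i=1}^n\|S(e_i;\cdot,\cdot)\|_{HS}^2\le4n\|S\|_*^2. \]

For the second, suppose first that $m=\dim H<\infty$. Let $C$ be a nonnegative
symmetric operator of trace one, with eigenvalues $c_1\ge\cdots\ge c_m$ and
orthonormal eigenvectors $e_i$, and put $c_{m+1}=0$. In this basis define
\[ S_{i;jk}:=\begin{cases}
T_{i,\min(j,k),\max(j,k)}&\text{if }\min(j,k)<i,\\
0&\text{otherwise.}\end{cases} \]
To check that $S$ is a potential, we may assume $i>j$. If $k\ge j$, then
$S_{i;jk}=T_{ijk}$ and $S_{j;ik}=0$. If $k<j$, then
$S_{i;jk}-S_{j;ik}=T_{ikj}-T_{jki}=T_{ijk}$ by the cyclic identity. Summation
by parts now gives
\begin{align*}
\sum_ic_i\sum_{j,k}S_{i;jk}^2
&\le2\sum_ic_i\sum_{j<i}\sum_kT_{ijk}^2
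=\sum_{n=1}^m(c_n-c_{n+1})\sum_{i,j\le n}\sum_kT_{ijk}^2\\
&\le\kappa(T)\sum_{n=1}^mn(c_n-c_{n+1})=\kappa(T).
\end{align*}
Regard a potential as an operator from $H$ to the space of Hilbert--Schmidt
forms. Its operator norm is $\|S\|_*$, and the left side above is
$\tr(CS^*S)$. This function is convex in $S$, which ranges over an affine
space, and linear in $C$, which ranges over a compact convex set. By the
minimax theorem \cite{Sion},
\[ \inf_S\|S\|_*^2=\inf_S\max_C\tr(CS^*S)=\max_C\inf_S\tr(CS^*S)\le\kappa(T). \]
The infimum is attained because $\|\cdot\|_*$ is a norm.

If $\dim H=\infty$, apply this to the span of the first $m$ vectors of an
orthonormal basis, and extend the resulting potential by orthogonal projection.
A subsequence of these operators converges in the weak operator topology. The
limit has $\|S\|_*^2\le\kappa(T)$. It satisfies the required identities on
basis vectors, and hence everywhere.
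\end{proof}

Let $M_n$ denote the real $n\times n$ matrices with the trace norm
$\|\cdot\|_1$, and let $Z_1,Z_2,\ldots$ be independent standard normal
variables. We will use two known inequalities. The first says that the trace
class has cotype two \cite{TJ}. The second is the dual form of the
noncommutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP}.

\begin{thm}\label{t.known}
There is a universal constant $K$ such that, for all $n$ and all finite
families $A_k,Y_k\in M_n$,
\begin{gather}
\Big(\sum_k\|A_k\|_1^2\Big)^{1/2}\le K\,\E\Big\|\sum_kZ_kA_k\Big\|_1,
\label{e.cotype}\\
\sum_k\tr(A_kY_k^*)\le
K\max\Big\{\Big\|\sum_kY_kY_k^*\Big\|,\Big\|\sum_kY_k^*Y_k\Big\|\Big\}^{1/2}
\E\Big\|\sum_kZ_kA_k\Big\|_1.\label{e.nck}
\end{gather}
\end{thm}

For the rest of this section, $\dim H<\infty$ and $Z$ is a standard Gaussian
vector in $H$. For a linear map $u:H\to M_n$, set $\ell(u):=\E\|u(Z)\|_1$.

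\begin{prop}\label{p.weights}
Let $T\ne0$ be a Lie form on $H$. There are $x_1,\ldots,x_n\in H$ with
$\sum_i|x_i|^2=1$ such that the map $u(z):=(T(x_i,x_j,z))_{i,j}$ satisfies
\[ \ell(u)\ge\frac{\kappa(T)^{1/2}}{2K}. \]
\end{prop}

\begin{proof}
Write $\kappa=\kappa(T)$. By compactness, the supremum in \eqref{e.kappa} is
attained at some $e_1,\ldots,e_n$. Let $\{h_k\}$ be an orthonormal basis of
$H$, and put $T_k:=(T(e_i,e_j,h_k))_{i,j}$ and $R:=\sum_kT_kT_k^*$. After
rotating the $e_i$ we may assume that $R$ is diagonal, with entries $d_i$. Then
$\sum_id_i=n\kappa$. Deleting $e_i$ lowers the sum in \eqref{e.kappa} by
$2d_i$. Hence $n\kappa-2d_i\le(n-1)\kappa$, that is, $d_i\ge\kappa/2$.

Take $x_i:=(d_i/n\kappa)^{1/2}e_i$ and $Y_k:=R^{-1/2}T_kR^{-1/2}$. The $Y_k$
are skew, and
\[ \sum_kY_k^*Y_k=\sum_kY_kY_k^*
=R^{-1/2}\Big(\sum_kT_kR^{-1}T_k^*\Big)R^{-1/2}\le\frac2\kappa I. \]
Since $u(h_k)=(n\kappa)^{-1}R^{1/2}T_kR^{1/2}$, we have
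$\sum_k\tr(u(h_k)Y_k^*)=1$. Thus \eqref{e.nck} gives
$1\le K(2/\kappa)^{1/2}\ell(u)$.
\end{proof}

The next estimate says that an almost translation invariant random matrix is at
least as large as the corresponding Gaussian one. It is in the spirit of Xia's
inequalities for quasi-invariant measures \cite{Xia}. For a signed measure, put
$\|\nu\|:=\sup_{|\phi|\le1}|\int\phi\,d\nu|$.

\begin{prop}\label{p.spread}
Let $u_1,\ldots,u_d:H\to M_n$ be linear. For $t\in[-1,1]^d$ and $z\in H$, put
$u^t:=\sum_at_au_a$ and $\Theta_z(\xi,t):=(\xi+u^t(z),t)$. Suppose that
$(\xi,t)$ is a random element of $M_n\times[-1,1]^d$ whose law $\nu$ satisfies
$\|(\Theta_z)_*\nu-\nu\|\le\eps$ for all $|z|\le1$. Then
\[ \E\,\ell(u^t)\le\E\|\xi\|_1+2K\eps^{1/4}\sum_{a=1}^d\ell(u_a). \]
\end{prop}

\begin{proof}
We may assume $\E\|\xi\|_1<\infty$. Since $\Theta$ is an action of $H$, we have
$\|(\Theta_z)_*\nu-\nu\|\le\eps(1+|z|)$ for all $z$. Take $Z$ independent of
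$(\xi,t)$, and set $Y:=\Theta_Z(\xi,t)$ and $\rho:=\E[Z\mid Y]$.

Fix a unit vector $z$ and write $Z=rz+Z'$, where $r=\langle Z,z\rangle$. For
measurable $\phi$ with $|\phi|\le1$, the variable $r$ is centered and
independent of $\phi(\Theta_{Z'}(\xi,t))$. Conditioning on $Z$ therefore gives
\[ |\E[r\phi(Y)]|
=\big|\E\big[r\big(\phi(\Theta_{Z'}\Theta_{rz}(\xi,t))
-\phi(\Theta_{Z'}(\xi,t))\big)\big]\big|
\le\eps\,\E[|r|(1+|r|)]\le2\eps. \]
Thus $\E|\langle\rho,z\rangle|\le2\eps$. Also
$\E|\langle\rho,z\rangle|^3\le\E|r|^3\le2$, and so
$\E\langle\rho,z\rangle^2\le2\eps^{1/2}$ by Cauchy--Schwarz. In other words,
$\Sigma:=\E[\rho\otimes\rho]\le2\eps^{1/2}I$.

For each $a$ we claim that
\begin{equation}\label{e.rho}
\E\|u_a(\rho)\|_1\le K\,\E\|u_a(\Sigma^{1/2}Z)\|_1\le2K\eps^{1/4}\ell(u_a).
\end{equation}
For a random vector taking finitely many values $\rho_k$ with probabilities
$p_k$, the first inequality follows from \eqref{e.cotype} with
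$A_k=p_k^{1/2}u_a(\rho_k)$. It extends to $\rho$ by approximation in $L^2$. The
second follows by adding an independent Gaussian vector of covariance
$2\eps^{1/2}I-\Sigma$ and applying Jensen's inequality.

Finally, let $\Phi$ be a functional of norm at most one, depending measurably
on $Y$, such that $\Phi(\xi+u^t(Z))=\|\xi+u^t(Z)\|_1$. The polar decomposition
provides such a functional. Since $Z$ is symmetric, and since $\Phi$ and $t$
are functions of $Y$,
\[ \E\,\ell(u^t)\le\E\|\xi+u^t(Z)\|_1=\E\Phi(\xi)+\E\Phi(u^t(\rho))
\le\E\|\xi\|_1+\sum_a\E\|u_a(\rho)\|_1. \]
Now apply \eqref{e.rho}.
\end{proof}

\section{Step three Hilbert--Lie algebras and groups}

\subsection{Representations on Wiener space}
Let $\mathfrak a$ be the closure of $[\g,\g]+\mathfrak z$, which is an abelian
ideal. Let $V$ be its orthogonal complement, and let $\bar x$ denote the
projection of $x\in\g$ onto $V$. Fix an abstract Wiener space $(W,V,\mu)$ with
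Cameron--Martin space $V$. We refer to \cite{Bogachev,Janson} for the standard
facts about $\mu$ used here.

Let $\mathcal P$ be the space of polynomials
$p(X)=c+\langle a,X\rangle+A(X,X)$ on $V$, with $A$ a symmetric
Hilbert--Schmidt form. To $p$ we associate
$\hat p:=c+I_1(a)+I_2(A)\in L^2(\mu)$, where $I_1$ and $I_2$ are the
Wiener--It\^o integrals. Then
\begin{equation}\label{e.L2}
\|\hat p\|_{L^2(\mu)}^2=c^2+|a|^2+2\|A\|_{HS}^2.
\end{equation}
For $h\in V$, the identities $I_1(a)(\cdot+h)=I_1(a)+\langle a,h\rangle$ and
\[ I_2(A)(\cdot+h)=I_2(A)+2I_1(A(h,\cdot))+A(h,h) \]
hold almost surely. Hence $p\mapsto\hat p$ commutes with translations by $V$.

For a representation $\pi$, we write $d\pi(x)$ for the skew-adjoint generator
of $r\mapsto\pi(rx)$.

\begin{prop}\label{p.rep}
Let $\lambda\in\g^*$, and let $S$ be a potential for $T_\lambda$ with
$\|S\|_*<\infty$. There is a representation $\pi_\lambda$ of $G$ on $L^2(\mu)$
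with the following properties.
\begin{enumerate}
\item For $y\in\mathfrak a$, $\pi_\lambda(y)$ is multiplication by
$\exp\big(i\lambda(y)+iI_1(\lambda([\cdot,y]))\big)$. For
$x\notin\mathfrak a$, $\pi_\lambda(x)\ne I$.
\item If $\lambda$ vanishes on $V$ and on $[V,V]$, then for all $x\in V$,
\[ \|d\pi_\lambda(x)1\|^2\le\big(\tfrac14+\tfrac12\|S\|_*^2\big)|x|^2. \]
\item If $T_\lambda(\cdot,\cdot,z)\ne0$ for all nonzero $z\in V$, then
$\pi_\lambda$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
The form $T_\lambda$ vanishes when any of its arguments lies in $\mathfrak a$.
We may therefore replace $S(x;y,z)$ by $S(\bar x;\bar y,\bar z)$. For $x\in\g$,
define $\alpha_x\in\mathcal P$ by
\[ \alpha_x(X):=\lambda(x)+\lambda([X,x-\tfrac12\bar x])+\tfrac12S(x;X,X). \]
Since $[x-\bar x,y-\bar y]=0$,
\begin{align*}
(\partial_{\bar x}\alpha_y-\partial_{\bar y}\alpha_x)(X)
&=\lambda([\bar x,y]+[x,\bar y]-[\bar x,\bar y])+S(y;x,X)-S(x;y,X)\\
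&=\lambda([x,y])-T_\lambda(x,y,X)=\alpha_{[x,y]}(X).
\end{align*}
So $x\mapsto(\bar x,\alpha_x)$ is a homomorphism into the nilpotent Lie algebra
$V\ltimes\mathcal P$ with bracket
$[(h,p),(h',p')]=(0,\partial_hp'-\partial_{h'}p)$. The corresponding group has
product and exponential map
\[ (h,p)(h',p')=(h+h',p+p'(\cdot+h)),\qquad
\exp(h,p)=\Big(h,\int_0^1p(\cdot+rh)\,dr\Big). \]
Any two elements generate a finite-dimensional subalgebra, so the
Baker--Campbell--Hausdorff formula applies. It shows that
$\theta_x:=\int_0^1\alpha_x(\cdot+r\bar x)\,dr$ satisfies
\begin{equation}\label{e.cocycle}
\theta_{x\cdot y}=\theta_x+\theta_y(\cdot+\bar x).
\end{equation}
The same identity then holds almost surely for $\hat\theta$.

By the Cameron--Martin theorem,
\[ U_hf:=\exp\big(-\tfrac12I_1(h)-\tfrac14|h|^2\big)f(\cdot+h) \]
defines a representation of $V$ on $L^2(\mu)$. Set
$\pi_\lambda(x):=e^{i\hat\theta_x}U_{\bar x}$. This is a homomorphism by
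\eqref{e.cocycle}. By \eqref{e.L2} and $\|S\|_*<\infty$, we have
$\hat\theta_x\to0$ in $L^2(\mu)$ as $x\to0$, so $\pi_\lambda$ is strongly
continuous.

The formula in (1) is immediate, and $|\pi_\lambda(x)1|$ is nonconstant when
$\bar x\ne0$. Under the assumptions of (2),
\[ d\pi_\lambda(x)1=-\tfrac12I_1(x)+\tfrac i2I_2(S(x;\cdot,\cdot)), \]
which gives the stated bound. In (3), the functionals $T_\lambda(x,y,\cdot)$
span a dense subspace of $V^*$. Thus $\pi_\lambda(\mathfrak a)$ generates the
maximal abelian algebra $L^\infty(\mu)$. An operator commuting with
$\pi_\lambda$ is then multiplication by a function invariant under all
translations by $V$, and such a function is almost surely constant.
\end{proof}

\subsection{Examples}

\begin{example}
If $\sup_{|x|\le1}\|\mathrm{ad}_x\|_{HS}<\infty$, then
$\sup_{|x|\le1}\|T_\lambda(x,\cdot,\cdot)\|_{HS}<\infty$ for each $\lambda$,
and so $\Lambda=\g^*$. This includes every Hilbert--Schmidt bracket.
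\end{example}

\begin{example}[Triangular algebras]\label{ex.Q}
Let $Q$ be a bounded linear map from $\ell^2$ to the bounded operators on
$\ell^2$. To an element $(a,t,c,a',c',s)$ of $\g_Q:=(\ell^2)^5\oplus\R$
associate the operator
\[ \begin{pmatrix}0&a^*&(a')^*&s\\0&0&Q(t)&c'\\0&0&0&c\\0&0&0&0\end{pmatrix}
\quad\text{on }\R\oplus\ell^2\oplus\ell^2\oplus\R. \]
Define the bracket of two elements to be the element with $a=t=c=0$ that
corresponds to the commutator of their operators. This is a continuous Lie
bracket of step at most three. For $Q\ne0$, the double brackets span the
$s$-axis. Let $\lambda$ be the coordinate $s$. For vectors in the first three
summands, $T_\lambda(a,t,c)=\langle a,Q(t)c\rangle$.

Suppose for instance that $Q(t)=\eta(t)I$, where $\eta$ is a functional of norm
one, extended by zero to the other summands. Writing
$q(x,y):=\langle a_x,c_y\rangle+\langle a_y,c_x\rangle$, we have
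\[ T_\lambda(x,y,z)=\eta(y)q(x,z)-\eta(x)q(y,z). \]
Bessel's inequality gives $\kappa(T_\lambda)\le4$, although no nonzero $Q(t)$
is compact.
\end{example}

\begin{example}[Random signs]\label{ex.signs}
For each $m$ there are signs $\eps_{ijk}$, $1\le i,j,k\le m$, such that
\[ \Big|\sum_{i,j,k}\eps_{ijk}x_iy_jt_k\Big|\le10\sqrt m\,|x||y||t|
\quad\text{for all }x,y,t\in\R^m. \]
This is a standard net argument. The unit sphere has a $1/6$-net with at most
$13^m$ points, and the norm of a trilinear form is at most twice its maximum on
that net. For independent uniform signs, Hoeffding's inequality shows that this
maximum exceeds $5\sqrt m$ with probability at most
$2\cdot13^{3m}e^{-25m/2}<1$.

Fix $2<p<\infty$ and put
$Q_m(t):=m^{-1/2-1/p}(\sum_k\eps_{ijk}t_k)_{i,j}$, so that
$\|Q_m(t)\|_{S_p}\le10|t|$. Identify $\ell^2$ with $\bigoplus_m\R^m$, and let
$Q(t):=\bigoplus_mQ_m(t^{(m)})$. Since $p\ge2$, we have
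$\|Q(t)\|_{S_p}\le10|t|$. In \eqref{e.kappa} for $\g_Q$, take the $2m$
coordinate vectors of the $m$th blocks of the variables $a$ and $t$. This gives
\[ \kappa(T_\lambda)\ge\frac1{2m}\cdot2m^3\cdot m^{-1-2/p}=m^{1-2/p} \]
for every $m$. Hence $\kappa(T_\lambda)=\infty$, and $\Lambda^\perp$ is the
whole $s$-axis.
\end{example}

\begin{example}[Gaussian polynomials]\label{ex.chaos}
Let $\mathcal W_d\subset L^2(\Omega)$ be the closure of the polynomials of
degree at most $d$ in $Z_1,Z_2,\ldots$. Let $\g$ consist of the strictly upper
triangular $4\times4$ matrices with $(i,j)$ entry in $\mathcal W_{2(j-i)}$,
with the $L^2$ norm. The commutator is continuous because the $L^2$ and $L^4$
norms are equivalent on each $\mathcal W_d$ \cite{Janson}. Let $N$ be the group
of real unitriangular $4\times4$ matrices. Then $G$ acts on
$L^2(\Omega;L^2(N))$ by left translation at each point of $\Omega$. This action
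is faithful, and it is strongly continuous by dominated convergence.

Let $E_{ij}$ be the matrix units. In \eqref{e.kappa}, use the $2n$ orthonormal
vectors $Z_iE_{12}$ and $Z_jE_{23}$, $1\le i,j\le n$, and evaluate the
functionals at the unit vectors $Z_iZ_jE_{34}$, $i\ne j$. For every
$\lambda\in\g^*$ this gives
\[ \kappa(T_\lambda)\ge\frac1n\sum_{i\ne j}\lambda(Z_i^2Z_j^2E_{14})^2
\ge n\,\lambda\Big(n^{-2}\sum_{i\ne j}Z_i^2Z_j^2E_{14}\Big)^2. \]
Since $n^{-2}\sum_{i\ne j}Z_i^2Z_j^2\to1$ in $L^2$, we conclude that
$E_{14}\in\Lambda^\perp$.
\end{example}

\section{Unitary representations of $G$}

\begin{notation}
Given a representation $\pi$ and Lie algebra elements $x_1,\ldots,x_n$, the
\emph{energy} of a vector $w$ is
\[ \mathcal E(w):=\sum_{i=1}^n\|d\pi(x_i)w\|^2. \]
We set $\mathcal E(w)=\infty$ if $w$ is outside the domain of some $d\pi(x_i)$.
In step three all brackets commute with each other, so the self-adjoint
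operators $B_{jk}:=-i\,d\pi([x_j,x_k])$ have a joint spectral resolution. Let
$\nu_w$ be the resulting spectral measure of $w$. It is a measure of mass
$\|w\|^2$ on the skew matrices in $M_n$.
\end{notation}

\subsection{Brownian motion on finite-dimensional subgroups}

\begin{prop}\label{p.smooth}
Let $\pi$ be a representation of $G$, let $v$ be a unit vector, and let
$0<\eps\le1/4$. There is $M<\infty$ with the following property. For every $n$
and all $x_1,\ldots,x_n\in\g$ with $\sum_i|x_i|^2=1$, there is a unit vector
$w$ such that $\|w-v\|\le4\eps$ and $\mathcal E(w)\le M$.
\end{prop}

\begin{proof}
The $x_i$ generate a finite-dimensional subalgebra, with corresponding subgroup
$G_0$. Let $\beta=\sum_i\beta^ix_i$, where the $\beta^i$ are independent real
Brownian motions. Let $g_s$ be the Brownian motion on $G_0$ driven by $\beta$
and started at the identity. By \eqref{e.mult}, it solves the Stratonovich
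equation
\[ \delta g=\delta\beta+\tfrac12[g,\delta\beta]
+\tfrac1{12}[g,[g,\delta\beta]]. \]
Put $A_s:=\int_0^s[\beta,d\beta]$. Solving by iteration and converting to It\^o
integrals gives
\[ g_s=\beta_s+\frac12A_s+\frac14\int_0^s[A,d\beta]
+\frac1{12}\int_0^s[\beta,[\beta,d\beta]]
+\frac1{12}\int_0^s\sum_i[[\beta_r,x_i],x_i]\,dr. \]
Let $b$ be the norm of the bracket. Since $\sum_i|x_i|^2=1$, we have
$\E|\beta_s|^2=s$ and $\E|\beta_s|^4\le3s^2$. The It\^o isometry in $\g$ gives
$\E|A_s|^2\le b^2s^2/2$, and each of the last three integrals has second moment
at most $b^4s^3$. Thus $\E|g_s|^2\le C_bs$ for $s\le1$, with $C_b$ depending
only on $b$.

The operators $P_s:=\E\,\pi(g_s)$ form a strongly continuous contraction
semigroup. Let $L$ be its generator. The $G_0$-smooth vectors are dense. They
are preserved by $P_s$, because $\mathrm{Ad}$ is polynomial and $g_s$ has all
moments. By It\^o's formula, $L=\frac12\sum_id\pi(x_i)^2$ on these vectors, and
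they therefore form a core. It follows that $L$ is self-adjoint and
nonpositive. As each $d\pi(x_i)$ is closed, the identity
$\mathcal E(f)=-2\langle Lf,f\rangle$ extends to all $f$ in the domain of $L$.
By the spectral theorem, $\mathcal E(P_sv)\le1/s$.

Choose $\delta>0$ such that $\|\pi(x)v-v\|\le\eps$ for $|x|\le\delta$.
Chebyshev's inequality gives
\[ \|P_sv-v\|\le\eps+2C_bs/\delta^2\le2\eps \]
for some $s>0$ that does not depend on $n$ or the $x_i$. Take
$w=P_sv/\|P_sv\|$ and $M=4/s$.
\end{proof}

\subsection{A dimension-free uncertainty inequality}
Let $H$ be a Hilbert space with $2\le\dim H<\infty$. Let
$\mathfrak f=H\oplus\mathfrak f_2\oplus\mathfrak f_3$ be the free step three
nilpotent Lie algebra over $H$, and let $F$ be its group. Extend the inner
product so that the layers are orthogonal. Since
$\mathfrak f_3=(\bigwedge^2H\otimes H)/\bigwedge^3H$, each Lie form $T$ on $H$
determines a unique $\lambda_T\in\mathfrak f^*$ which vanishes on
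$H\oplus\mathfrak f_2$ and satisfies $\lambda_T([[x,y],z])=T(x,y,z)$ for
$x,y,z\in H$.

\begin{prop}\label{p.unc}
Let $\sigma$ be a representation of $F$ on a separable Hilbert space such that
$\sigma(y)=e^{i\lambda_T(y)}I$ for $y\in\mathfrak f_3$. Let
$x_1,\ldots,x_n\in H$ satisfy $\sum_i|x_i|^2=1$. Then, for every vector $w$,
\[ \int\|\xi\|_1\,d\nu_w(\xi)\le4\mathcal E(w)+3\kappa(T)^{1/3}\|w\|^2. \]
\end{prop}

\begin{proof}
Assume that $\mathcal E(w)<\infty$. We first show that, when $T=0$,
\begin{equation}\label{e.heis}
\int\|\xi\|_1\,d\nu_w(\xi)\le2\mathcal E(w).
\end{equation}
In this case $\sigma(\mathfrak f_2)$ commutes with $\sigma(F)$. Both sides of
\eqref{e.heis} are additive under direct integrals, so we may assume that the
$B_{jk}$ are scalars. The smooth vectors form a core for every $d\sigma(x)$.
Hence $d\sigma(x)w$ is defined and linear in $x$ on the span of the $x_i$, and
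an orthogonal transformation of the tuple $(x_1,\ldots,x_n)$ changes neither
side. We may thus assume that $B$ is block diagonal, with
$\|B\|_1=2\sum_j|B_{2j-1,2j}|$. The Weyl relations give Heisenberg's inequality
\[ |B_{2j-1,2j}|\,\|w\|^2
\le\|d\sigma(x_{2j-1})w\|^2+\|d\sigma(x_{2j})w\|^2, \]
and summing over $j$ proves \eqref{e.heis}.

Now let $\kappa=\kappa(T)>0$ and $T':=-\kappa^{-1/2}T$. By Proposition
\ref{p.pot}, $T'$ has a potential of norm at most one, which we extend to
$\mathfrak f$ by projection. Apply Proposition \ref{p.rep} to $\mathfrak f$ and
$\lambda_{T'}$; here $V=H$. Let $\sigma'$ be the resulting representation
composed with the dilation of $F$ that multiplies $H$ by $\kappa^{1/6}$. Then
$\sigma'(y)=e^{-i\lambda_T(y)}I$ on $\mathfrak f_3$, and
\[ \sum_i\|d\sigma'(x_i)1\|^2\le\tfrac34\kappa^{1/3}. \]
The spectral measure $\nu'$ of the vector $1$ in $\sigma'$ is a centered
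Gaussian measure, because $\lambda_{T'}$ vanishes on $\mathfrak f_2$.

The representation $\sigma\otimes\sigma'$ is trivial on $\mathfrak f_3$. The
vector $w\otimes1$ has spectral measure $\nu_w*\nu'$ and energy at most
$2\mathcal E(w)+\frac32\kappa^{1/3}\|w\|^2$. Jensen's inequality and
\eqref{e.heis} now give
\[ \int\|\xi\|_1\,d\nu_w\le\int\|\xi\|_1\,d(\nu_w*\nu')
\le4\mathcal E(w)+3\kappa^{1/3}\|w\|^2.\qedhere \]
\end{proof}

\subsection{Central characters and separation of points}
The exponent $1/3$ in Proposition \ref{p.unc} is smaller than the exponent
$1/2$ in Proposition \ref{p.weights}. Comparing the two estimates gives the
obstruction. We allow finitely many central variables, as is needed for
Theorem \ref{t.kernel}.

\begin{prop}\label{p.nec}
Let $\pi$ be a representation of $G$ on a separable Hilbert space. Suppose that
\[ \pi(y)=\exp\Big(i\sum_{a=1}^d\lambda_a(y)\tau_a\Big)
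\quad\text{for all }y\in\g_3, \]
where $\lambda_a\in\g^*$ and the $\tau_a$ are self-adjoint contractions
commuting with each other and with $\pi(G)$. Suppose also that, for some unit
vector $v$, the joint spectral measure $m_v$ of $(\tau_1,\ldots,\tau_d)$ is not
carried by a proper linear subspace of $\R^d$. Then
$\lambda_1,\ldots,\lambda_d\in\Lambda$.
\end{prop}

\begin{proof}
Let $f_1,\ldots,f_d$ be the standard basis of $\R^d$. The seminorms $N$ on
$\R^d$ with $\sum_aN(f_a)=1$ form a compact subset of $C([-1,1]^d)$, and
$\int N\,dm_v>0$ for each of them. So there is $c_0>0$ such that
\begin{equation}\label{e.c0}
\int N\,dm_v\ge c_0\sum_aN(f_a)\quad\text{for every seminorm }N.
\end{equation}
Choose $0<\eps\le1/4$ with $8\eps+2K(18\eps)^{1/4}\le c_0/2$. Choose $\delta>0$
such that $\|\pi(z)v-v\|\le\eps$ for $|z|\le\delta$, and let $M$ be given by
Proposition \ref{p.smooth}.

Let $H\subset\g$ be any finite-dimensional subspace, and put
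$\kappa:=\max_a\kappa(T_{\lambda_a}|_H)$. By \eqref{e.fd}, it suffices to bound
$\kappa$ independently of $H$. We may assume $\kappa>0$. Apply Proposition
\ref{p.weights} to a form attaining the maximum, to obtain
$x_1,\ldots,x_n\in H$. Setting
$u_a(z):=(T_{\lambda_a}(x_j,x_k,z))_{j,k}$ for $z\in H$, we have
\begin{equation}\label{e.low}
\Gamma:=\sum_a\ell(u_a)\ge\frac{\kappa^{1/2}}{2K}.
\end{equation}
Let $w$ be the unit vector given by Proposition \ref{p.smooth} for these $x_i$.
Let $(\xi,t)$ be a random element whose law $\nu$ is the joint spectral measure
of $(B,\tau)$ in $w$.

We first bound $\E\|\xi\|_1$ from below. For $y\in[\g,\g]$ we have
$\pi(z)^{-1}\pi(y)\pi(z)=\pi(y+[y,z])$, and hence
\[ \pi(z)^{-1}B_{jk}\pi(z)=B_{jk}+\sum_aT_{\lambda_a}(x_j,x_k,z)\tau_a. \]
In the notation of Proposition \ref{p.spread}, the spectral measure of
$(B,\tau)$ in $\pi(z)w$ is therefore $(\Theta_z)_*\nu$ for $z\in H$. The
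spectral measures of two unit vectors differ in total variation by at most
twice the distance between the vectors. For $|z|\le\delta$ we have
$\|\pi(z)w-w\|\le9\eps$, and so $\|(\Theta_z)_*\nu-\nu\|\le18\eps$. Proposition
\ref{p.spread}, applied to the maps $\delta u_a$, gives
\[ \delta\,\E\,\ell(u^t)\le\E\|\xi\|_1+2K(18\eps)^{1/4}\delta\Gamma. \]
The law of $t$ is within $8\eps$ of $m_v$, and $t\mapsto\ell(u^t)$ is a
seminorm bounded by $\Gamma$ on $[-1,1]^d$. By \eqref{e.c0},
$\E\,\ell(u^t)\ge(c_0-8\eps)\Gamma$. The choice of $\eps$ now yields
\begin{equation}\label{e.below}
\E\|\xi\|_1\ge\tfrac12c_0\delta\Gamma.
\end{equation}

For the upper bound, pull $\pi$ back by the homomorphism $F\to G$ which extends
the inclusion of $H$. Decompose this representation of $F$ as a direct integral
over the joint spectrum of $\tau$. For almost every $t$, the component at $t$
satisfies the hypothesis of Proposition \ref{p.unc} with
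$T=\sum_at_aT_{\lambda_a}|_H$, and $\kappa(T)\le d^2\kappa$. Applying that
proposition to the components of $w$ and integrating gives
\begin{equation}\label{e.above}
\E\|\xi\|_1\le4M+3(d^2\kappa)^{1/3}.
\end{equation}
Combining \eqref{e.low}, \eqref{e.below} and \eqref{e.above}, we obtain
\[ \frac{c_0\delta}{4K}\,\kappa^{1/2}\le4M+3d^{2/3}\kappa^{1/3}. \]
None of the constants depends on $H$, so $\kappa$ is bounded independently of
$H$.
\end{proof}

We can now prove the results stated in the introduction. Note that cyclic
representations of $G$ act on separable Hilbert spaces, because $G$ is
separable.

\begin{proof}[Proof of Theorem \ref{t.main}]
Conditions (iii) and (iv) are equivalent by Proposition \ref{p.pot}.
Proposition \ref{p.rep}(1) shows that (iv) implies (i), and (i) trivially
implies (ii). If (ii) holds, pass to a cyclic subrepresentation and apply
Proposition \ref{p.nec} with $d=1$ and $\tau_1=I$. This gives (iii).
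\end{proof}

\begin{proof}[Proof of Theorem \ref{t.kernel}]
Every continuous character of $\g_3$ has the form $e^{i\lambda}$ with
$\lambda\in\g^*$. So by Theorem \ref{t.main}, a representation that is scalar
on $\g_3$ is trivial on $\Lambda^\perp$. By Schur's lemma, this applies to all
irreducible representations.

Conversely, let $x\notin\Lambda^\perp$, and choose $\lambda\in\Lambda$ with
$\lambda(x)=1$. If $x\notin\mathfrak a$, then $\pi_\lambda(x)\ne I$ by
Proposition \ref{p.rep}(1). If $x\in\mathfrak a$, the same statement shows that
$\langle\pi_\lambda(x)1,1\rangle$ is a positive multiple of $e^i$, and again
$\pi_\lambda(x)\ne I$.

Now suppose that $\dim\g_3<\infty$, and let $\pi$ be any representation. The
vectors whose spectral measure for $\pi|_{\g_3}$ has compact support in
$\g_3^*$ are dense. Let $v$ be such a unit vector, and let $U$ be the linear
span of this support. We claim that $\Lambda^\perp$ fixes $v$. This is clear if
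$U=0$. Otherwise, choose a basis $\lambda_1,\ldots,\lambda_d$ of $U$ in which
the support has coordinates in $[-1,1]^d$, and extend the $\lambda_a$ to $\g$.
Since $\g_3$ is central, its spectral resolution on the cyclic subspace
generated by $v$ has the same support. Proposition \ref{p.nec} applies to this
subspace, with $\tau_a$ the spectral integrals of the coordinates. Hence each
$\lambda_a$ vanishes on $\Lambda^\perp$, which proves the claim. It follows
that $\Lambda^\perp\subset\ker\pi$.

Thus $G$ has a faithful representation exactly when $\Lambda^\perp=0$, in which
case $\bigoplus_{\lambda\in\Lambda}\pi_\lambda$ is one. Since $\Lambda$
contains the annihilator of the finite-dimensional space $\g_3$, the condition
$\Lambda^\perp=0$ is equivalent to $\Lambda=\g^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.ex}]
Parts (a) and (b) follow from Theorem \ref{t.kernel} together with Examples
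\ref{ex.signs} and \ref{ex.chaos}, respectively.

For (c), let $\g_Q$ be as in Example \ref{ex.signs}. Fix $j\ge i+3$ and unit
vectors $e,f\in\ell^2$. Identify the four summands of
$\R\oplus\ell^2\oplus\ell^2\oplus\R$ with the line $\R e$ in the $i$th copy of
$\ell^2$, the $(i+1)$st copy, the $(i+2)$nd copy, and the line $\R f$ in the
$j$th copy. Since $Q$ is bounded into $S_p$, exponentiating gives a continuous
homomorphism from the group of $\g_Q$ into $N_k(p)$. It maps the $s$-axis to
the elements $I+s\,ef^*E_{ij}$. By Theorem \ref{t.kernel}, these lie in the
kernel of every representation of $N_k(p)$. The map $A\mapsto I+AE_{ij}$ is a
continuous homomorphism on $S_p$, and the operators of finite rank are dense in
$S_p$. Hence the kernel contains the whole block $(i,j)$.
\end{proof}

\end{document}
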